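\documentclass[10pt]{amsart}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\aveq}[1]{\left\langle#1\right\rangle_q}
\newcommand{\Wf}{W_f}
\newcommand{\Wo}{W_f^{osc}}
\newcommand{\fh}{\widehat f}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title[Mock-Gaussian moments of low-lying zeros]{Mock-Gaussian moments of low-lying zeros of $L$--functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hughes and Rudnick proved that a linear statistic of the low-lying zeros of Dirichlet $L$--functions of large prime modulus has a Gaussian $m$-th moment when the Fourier transform of the test function is supported in $(-2/m,2/m)$. We give a short proof, in which one elementary inequality for the von Mangoldt function controls all the error terms in the moment expansion. The argument also reaches the closed interval $[-2/m,2/m]$, which is the range they obtained for random unitary matrices.
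\end{abstract}

\maketitle

\section{Introduction}

In what follows $q$ is an odd prime, and $\chi$ runs over the $q-2$ non-principal characters modulo $q$. Write the non-trivial zeros of $L(s,\chi)$ as $\frac12+\ii\gamma_{\chi,j}$, with no assumption that the $\gamma_{\chi,j}$ are real. A test function $f$ gives rise to the linear statistic
\[
\Wf(\chi):=\sum_j f\Bigl(\frac{\log q}{2\pi}\gamma_{\chi,j}\Bigr),
\]
and we are concerned with its moments for the average
\[
\aveq{F}:=\frac1{q-2}\sum_{\chi\ne\chi_0}F(\chi).
\]

The main theorem of Hughes and Rudnick \cite[Theorem 5.1]{HR} says that if $\supp\fh\subset(-2/m,2/m)$, then the $m$-th moment of the oscillatory part of $\Wf$ tends to that of a centered Gaussian with variance
\begin{equation}\label{eq:sigma}
\sigma(f)^2:=\int_{-1}^1|u|\fh(u)^2\dd u .
\end{equation}
They call this \emph{mock-Gaussian} behaviour, because the higher moments are not expected to be Gaussian. The aim of this note is to give a simpler proof.

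The original proof expands the moment as a sum over $m$-tuples of prime powers, and then disposes of four kinds of unwanted terms in turn. These come from the principal character, from congruences that are not equalities, from cubes and higher powers, and from relations such as $p\cdot p=p^2$, which have to be classified. The remaining tuples are counted by perfect matchings. The same scheme is used for the zeta function in \cite{HRzeta}, and related combinatorial arguments appear in the work of Hughes and Miller \cite{HM} and of Fazzari, Gerspach and Minelli \cite{FGM}.

We replace this analysis by the inequality
\begin{equation}\label{eq:key}
\sum_{n_1\cdots n_r=n}\Lambda(n_1)\cdots\Lambda(n_r)\le r\log p\,(\log n)^{r-1}
\qquad\text{for every prime }p\mid n,
\end{equation}
which is proved in a few lines in \S\ref{sect:setup}. Its use lies in the freedom to choose $p$. Any choice suffices for the off-diagonal terms. On the diagonal, the squarefree $n$ obey the Gaussian formula exactly, and for every other $n$ we choose $p$ with $p^2\mid n$. The theorem follows in \S\ref{sect:moments}. No prime powers are removed, no relations are classified, and the divisor bound is not needed. Mertens' estimate takes the place of the Prime Number Theorem.

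In \S\ref{sect:endpoint} we change one exponent in the proof and obtain the theorem for $\supp\fh\subseteq[-2/m,2/m]$. In \cite{HR} this closed range is reached for the unitary group, but for $L$--functions only when $m=1,2$, by two separate arguments.

The framework is classical. Mixed moments of a sum over primes go back to Selberg \cite{Selberg}. The closest model for our computation is that of Radziwi\l\l\ and Soundararajan \cite[Lemma 1]{RS}, who work with the coefficients of the powers of such a sum and take the main term from squarefree integers. They are able to discard squares of primes beforehand, whereas here the trivial bound for the squares is as large as the main term. Our summation over a progression in \S\ref{sect:offdiag} is essentially the one in \cite[Lemma 5.2]{HR}. The bound $(\log n)^r$ for the left side of \eqref{eq:key} is standard; see Farmer and Gonek \cite[\S3]{FG}, who go on to evaluate mean values of such convolutions. We claim no priority for the refinement \eqref{eq:key} itself. Our contribution is the observation that it makes the case analysis unnecessary.

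Our normalization of the Fourier transform is $\fh(u)=\int_{-\infty}^\infty f(x)e^{-2\pi\ii xu}\dd x$. The letter $p$ always denotes a prime, and implied constants depend only on $f$ and $m$.

\section{The linear statistic $\Wf$}\label{sect:setup}

\subsection{The oscillatory part}

We use the same test functions as \cite{HR}.

\begin{defn}
A real even function $f$ is admissible if $\fh$ has compact support and $f(x)\ll(1+|x|)^{-1-\delta}$ for some $\delta>0$.
\end{defn}

For such $f$ the transform $\fh$ is real, even and continuous. The oscillatory part of $\Wf$ is defined by
\[
\Wo(\chi):=-\frac1{\log q}\sum_n\frac{\Lambda(n)}{\sqrt n}\fh\Bigl(\frac{\log n}{\log q}\Bigr)\bigl(\chi(n)+\bar\chi(n)\bigr).
\]
It is tied to the zeros by the classical explicit formula (see \cite[\S5.5]{IK}). With $\kappa=(1-\chi(-1))/2$, this reads
\[
\Wf(\chi)=\frac1{\log q}\int_{-\infty}^\infty f(x)\Bigl(\log\frac q\pi+\operatorname{Re}\frac{\Gamma'}{\Gamma}\Bigl(\frac14+\frac\kappa2+\frac{\pi\ii x}{\log q}\Bigr)\Bigr)\dd x+\Wo(\chi).
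\]
The Gamma term is $O(\log(2+|x|))$, so uniformly in $\chi$,
\begin{equation}\label{eq:decomp}
\Wf(\chi)=\fh(0)+\Wo(\chi)+O\Bigl(\frac1{\log q}\Bigr).
\end{equation}
We need this only for Corollary~\ref{cor:Wf}.

\subsection{A bound for the coefficients}

Fix an integer $m\ge1$, and suppose that $\supp\fh\subseteq[-\alpha,\alpha]$ with $0<m\alpha\le2$. Then $\Wo=P+\bar P$, where
\[
P(\chi):=\sum_n a(n)\chi(n),\qquad
a(n):=-\frac{\chi_0(n)\Lambda(n)}{\sqrt n\,\log q}\,\fh\Bigl(\frac{\log n}{\log q}\Bigr).
\]
For $0\le r\le m$ put
\[
a_r(n):=\sum_{n_1\cdots n_r=n}a(n_1)\cdots a(n_r),\qquad
A_r(n):=\sum_{n_1\cdots n_r=n}|a(n_1)\cdots a(n_r)|.
\]
When $r=0$, both equal $1$ at $n=1$ and vanish elsewhere. Thus $P(\chi)^r=\sum_n a_r(n)\chi(n)$ and $|a_r|\le A_r$. Moreover $A_r(n)=0$ unless $q\nmid n$ and $n\le q^{r\alpha}\le q^2$.

\begin{lem}\label{lem:coeff}
For every prime $p$ dividing $n$,
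\begin{equation}\label{eq:coeff}
A_r(n)\ll\frac{\log p}{\log q}\cdot\frac1{\sqrt n}.
\end{equation}
In particular $A_r(n)\ll1/\sqrt n$ for all $n\ge1$.
\end{lem}

\begin{proof}
In \eqref{eq:coeff} we may assume that $r\ge1$ and $n\le q^2$. Since $\fh$ is bounded, it is then enough to prove \eqref{eq:key}. In any non-zero term of that sum some $n_i$ is a power of $p$, so that $\Lambda(n_i)=\log p$. There are $r$ choices for $i$. The other $r-1$ variables divide $n$ and determine $n_i$. Hence the sum is at most
\[
r\log p\,\Bigl(\sum_{d\mid n}\Lambda(d)\Bigr)^{r-1}=r\log p\,(\log n)^{r-1}.
\]
The last assertion follows because $\log p\le2\log q$ when $n\le q^2$, and $A_r(1)\le1$.
\end{proof}

\section{The moments of $\Wo$}\label{sect:moments}

\begin{thm}[Hughes and Rudnick]\label{thm:main}
Suppose that $f$ is admissible and $\supp\fh\subseteq[-\alpha,\alpha]$, where $\alpha>0$. Then for every positive integer $m<2/\alpha$,
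\begin{equation}\label{eq:main}
\lim_{q\to\infty}\aveq{(\Wo)^m}=
\begin{cases}
\dfrac{m!}{2^{m/2}(m/2)!}\,\sigma(f)^m,& m\text{ even},\\[2mm]
0,& m\text{ odd},
\end{cases}
\end{equation}
with $\sigma(f)$ as in \eqref{eq:sigma}.
\end{thm}

The proof takes up this section. By the binomial theorem it suffices to evaluate, for $r+s=m$,
\begin{equation}\label{eq:split}
\aveq{P^r\bar P^s}=\sum_n a_r(n)a_s(n)+\sum_{M\ne N}a_r(M)a_s(N)\aveq{\chi(M)\bar\chi(N)}.
\end{equation}

\subsection{Off-diagonal terms}\label{sect:offdiag}

For $M,N$ prime to $q$, the average $\aveq{\chi(M)\bar\chi(N)}$ is $1$ if $M\equiv N\bmod q$, and $-1/(q-2)$ otherwise. Put $X=q^{r\alpha}$ and $Y=q^{s\alpha}$. If $N>M$ is congruent to $M$, then $N=M+kq>kq$ for some $k\ge1$. So by Lemma~\ref{lem:coeff} the terms with $N>M$ contribute
\begin{equation}\label{eq:offdiag}
\ll\sum_{M\le X}\frac1{\sqrt M}\Biggl(\sum_{1\le k\le Y/q}\frac1{\sqrt{kq}}+\frac1{q-2}\sum_{N\le Y}\frac1{\sqrt N}\Biggr)
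\ll\frac{\sqrt{XY}}q=q^{m\alpha/2-1}.
\end{equation}
This tends to zero. Exchanging $r$ and $s$ gives the same bound for the terms with $M>N$.

\subsection{Diagonal terms}\label{sect:diag}

Let $V:=\sum_n a(n)^2$, and let $\delta_{rs}$ be the Kronecker symbol. We claim that
\begin{equation}\label{eq:diag}
\sum_n a_r(n)a_s(n)=\delta_{rs}\,r!\,V^r+O\Bigl(\frac1{\log q}\Bigr).
\end{equation}
To see this, write
\[
V^r=\sum_n c(n),\qquad c(n):=\sum_{n_1\cdots n_r=n}a(n_1)^2\cdots a(n_r)^2\le A_r(n)^2,
\]
and compare $a_r(n)a_s(n)$ with $\delta_{rs}\,r!\,c(n)$ for each $n$.

If $n=p_1\cdots p_t$ is squarefree, the two are equal. Indeed, the factorizations of $n$ into prime powers are just the $t!$ orderings of its prime factors. So both quantities vanish unless $r=s=t$, and in that case both equal $\bigl(t!\,a(p_1)\cdots a(p_t)\bigr)^2$.

Any other $n$ has the form $p^2k$. Both quantities vanish if $n>q^2$, and otherwise we bound them by \eqref{eq:coeff} with this $p$. Their total over all such $n$ is
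\[
\ll\frac1{(\log q)^2}\sum_p\frac{(\log p)^2}{p^2}\sum_{k\le q^2}\frac1k\ll\frac1{\log q},
\]
which proves \eqref{eq:diag}.

\subsection{The main term}\label{sect:mainterm}

By \eqref{eq:split}--\eqref{eq:diag}, the moment $\aveq{(P+\bar P)^m}$ tends to zero for odd $m$, while for $m=2k$ it equals
\[
\binom{2k}{k}k!\,V^k+o(1)=\frac{(2k)!}{2^kk!}\,(2V)^k+o(1).
\]
In the second case $\alpha\le1$, so $V=\int_0^1\fh^{\,2}\dd\mu_q$, where $\mu_q$ places mass $\Lambda(n)^2/(n\log^2q)$ at $\log n/\log q$ for each $n<q$. Mertens' estimate $\sum_{p\le x}(\log p)/p=\log x+O(1)$ and partial summation give
\[
\sum_{n\le x}\frac{\Lambda(n)^2}{n}=\tfrac12(\log x)^2+O(\log 2x)\qquad(x\ge1).
\]
Hence $\mu_q([0,u])\to u^2/2$ for $0\le u\le1$. As $\fh$ is continuous, it follows that $2V\to2\int_0^1u\fh(u)^2\dd u=\sigma(f)^2$. This proves Theorem~\ref{thm:main}. \qed

\section{The closed range of support}\label{sect:endpoint}

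The strict inequality $m\alpha<2$ was used only to make \eqref{eq:offdiag} tend to zero. When $m\alpha=2$ that bound is $O(1)$, and the continuity of $\fh$ supplies the missing saving.

\begin{thm}\label{thm:endpoint}
Let $m\ge1$. Then \eqref{eq:main} holds for every admissible $f$ with $\supp\fh\subseteq[-2/m,2/m]$.
\end{thm}

\begin{proof}
Take $\alpha=2/m$. Since $\fh$ is continuous and $\fh(\alpha)=0$,
\[
\epsilon_q:=\max_{0\le u\le\alpha}|\fh(u)|\,q^{(u-\alpha)/4}\to0\qquad\text{as }q\to\infty.
\]
For all $n$ we have $|\fh(\log n/\log q)|\le\epsilon_q(q^\alpha/n)^{1/4}$. Using this in place of $\fh\ll1$ in the proof of Lemma~\ref{lem:coeff} gives
\[
A_r(n)\ll\epsilon_q^r\,q^{r\alpha/4}\,n^{-3/4}.
\]
The bound \eqref{eq:offdiag} then becomes
\[
\epsilon_q^m(XY)^{1/4}\sum_{M\le X}\frac1{M^{3/4}}\Biggl(\sum_{1\le k\le Y/q}\frac1{(kq)^{3/4}}+\frac1{q-2}\sum_{N\le Y}\frac1{N^{3/4}}\Biggr)
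\ll\epsilon_q^m\frac{\sqrt{XY}}q=\epsilon_q^m,
\]
which tends to zero. The arguments of \S\S\ref{sect:diag} and \ref{sect:mainterm} apply unchanged.
\end{proof}

Finally we return to the zeros.

\begin{cor}\label{cor:Wf}
If $f$ is admissible and $\supp\fh\subseteq[-2/m,2/m]$, then the moments of $\Wf$ of order at most $m$ tend to those of a Gaussian with mean $\fh(0)$ and variance $\sigma(f)^2$.
\end{cor}

\begin{proof}
Let $1\le j\le m$, and let $\ell$ be whichever of $j-1$ and $j$ is even. Since $\Wo$ is real, \eqref{eq:decomp} gives
\[
\bigl(\Wf-\fh(0)\bigr)^j=(\Wo)^j+O\Bigl(\frac{1+(\Wo)^\ell}{\log q}\Bigr).
\]
Now average over $\chi$, and apply Theorem~\ref{thm:endpoint} to the moments of order $j$ and, if $\ell>0$, of order $\ell$.
\end{proof}

\begin{remark}
The cases $m=1$ and $m=2$ recover the limiting mean and variance of \cite[Theorems 3.1 and 4.1]{HR} in their full ranges $[-2,2]$ and $[-1,1]$. For the mean, Hughes and Rudnick use the Brun--Titchmarsh theorem and obtain the error $O(1/\log q)$. Our error is $O(\epsilon_q+1/\log q)$, which is of the same order when $\fh$ is Lipschitz.
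\end{remark}

\end{document}
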